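\documentclass[11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\alph*),itemsep=.6ex,topsep=.4ex}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Ah}{A^{\mathsf{h}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{A Short Proof of the Classification of\\ Optimal Sum-Rank Anticodes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

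\begin{document}

\maketitle

\begin{abstract}
Byrne, Gluesing-Luerssen and Ravagnani proved that an optimal linear anticode in the sum-rank metric splits into optimal rank-metric anticodes and an optimal Hamming-metric anticode. We give a short, self-contained proof for all fields and all block sizes. The number of pivots of the anticode in a block is a multiple of the width of that block, and it changes by at most one at a time as the block is moved through the order of the coordinates. For width at least two this number is therefore constant, which forces the block to split off. The same proof gives the more general classification of Camps-Moreno et al.
\end{abstract}

\noindent{\small\textbf{\textit{MSC---}} 11T71, 15A03, 15A30}

\section{Introduction}

The sum-rank of a tuple of matrices $(X_1,\ldots,X_t)\in\bigoplus_{i=1}^t\F^{n_i\times m_i}$ is $\rk(X_1)+\cdots+\rk(X_t)$. A subspace on which the sum-rank never exceeds~$r$ is a linear \emph{$r$-anticode}, and it is \emph{optimal} if its dimension is as large as possible. Such spaces are used to bound the size of codes and to define generalized weights \cite{BGR,CGL,Rav}.

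For a single block, the optimal linear anticodes were determined by Flanders~\cite{Fla} over large fields and by Meshulam~\cite{Mes85} over all fields; see~\cite{Wig} for a recent proof of the dimension bound. For blocks of size $1\times1$, that is, for the Hamming metric, see \cite{Rav,DGR}. Byrne, Gluesing-Luerssen and Ravagnani \cite[Theorem~3.1 and Corollary~3.8]{BGR} showed that every optimal linear anticode is a direct sum of anticodes of these two kinds, and they determined which sums occur.

We know of two earlier proofs. The one in~\cite{BGR} starts from Meshulam's theorem on covering initial entries by lines, which rests on K\H{o}nig's theorem. It brings a basis of the anticode into a normal form, shows with test matrices that certain entries vanish, and proceeds by induction on~$t$. Camps-Moreno, Gorla, Landolina, Lorenzo Garc\'ia, Mart\'inez-Pe\~nas and Salizzoni \cite[Theorems~IV.1 and~IV.11]{CGL}, working over finite fields, proved a sharper bound and classified the larger family of spaces attaining it. They use the maximum rank in cosets of matrix spaces, including an equality case due to de~Seguins Pazzis~\cite{dSP}, together with generating sets of optimal anticodes. Binary $2\times2$ blocks require a separate treatment there.

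In this note we obtain both classifications by counting pivots. The proof needs only Gaussian elimination and the expansion of a determinant. It uses no induction and no earlier theorem on matrices of bounded rank, and the splitting argument is the same for every field.

In Section~\ref{S-Bound} we show that, for a suitable family of orders on the matrix positions, an optimal anticode has a multiple of~$m_i$ pivots in the $i$-th block. The lemma behind this is a variant of \cite[Theorem~1]{Mes85}. Its proof follows Meshulam's method of isolating one coefficient of a determinant \cite[Section~2]{Mes17}, see also~\cite{GMS}, and includes the multilinear case of Alon's Combinatorial Nullstellensatz~\cite{Alon}. The standard partition of a rectangle into cyclic diagonals takes the place of K\H{o}nig's theorem.

In Section~\ref{S-Class} we change the order one step at a time and deduce the classification. Following initial terms along a path of orders is a familiar device, for instance from the Gr\"obner walk~\cite{CKM}. What is new here, to our knowledge, is that together with divisibility it yields the splitting.

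\section{Anticodes and Their Pivots}\label{S-Bound}

Our notation largely follows~\cite{BGR}. Let $\F$ be any field and write $[n]=\{1,\ldots,n\}$. Fix integers $m_1\geq\cdots\geq m_t$ and $1\leq n_i\leq m_i$, and put
\[
  N=\sum_{i=1}^t n_i,\qquad M=\sum_{i=1}^t m_i,\qquad
  \Pi_i=\F^{n_i\times m_i},\qquad \Pi=\bigoplus_{i=1}^t\Pi_i .
\]
We regard $\Pi_i$ as a subspace of~$\Pi$, with projection $p_i:\Pi\to\Pi_i$. A tuple $X=(X_1,\ldots,X_t)\in\Pi$ is identified with the block diagonal $N\times M$ matrix with blocks $X_1,\ldots,X_t$. Let $\mP^i\subseteq[N]\times[M]$ be the set of positions of the $i$-th block and let $\mP=\mP^1\cup\cdots\cup\mP^t$.

For $0\leq r\leq N$, a subspace $A\leq\Pi$ is a \textbf{linear $r$-anticode} if $\srk(X):=\sum_i\rk(X_i)\leq r$ for all $X\in A$. Let $\mU_r$ be the set of integer tuples $(u_1,\ldots,u_t)$ with $0\leq u_i\leq n_i$ and $\sum_i u_i=r$. We will compare $\dim(A)$ with the numbers
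\[
  \mu(A)=\max_{X\in A}\ \sum_{i=1}^t m_i\rk(X_i)
  \qquad\text{and}\qquad
  K_r=\max_{u\in\mU_r}\ \sum_{i=1}^t m_iu_i .
\]

\begin{definition}
A \textbf{weighting} is an injective map $w:\mP\to\R$ of the form $w(a,b)=\alpha_a+\beta_b$, with real numbers $\alpha_1,\ldots,\alpha_N,\beta_1,\ldots,\beta_M$. For $0\neq X\in\Pi$, let $\ini_w(X)$ be the position of least weight at which $X$ is nonzero. The \textbf{pivots} of $A\leq\Pi$ are the positions $\ini_w(X)$ with $0\neq X\in A$, and $k_i(A,w)$ denotes the number of pivots in~$\mP^i$.
\end{definition}

One weighting is $\lambda(a,b)=(a-1)M+b$, which takes values in $[NM]$ and gives the lexicographic order. By Gaussian elimination, $A$ has exactly $\dim(A)$ pivots for every weighting.

\begin{lemma}\label{L-Pivots}
For every $A\leq\Pi$ and every weighting~$w$ there is an $X\in A$ such that $k_i(A,w)\leq m_i\rk(X_i)$ for all $i\in[t]$.
\end{lemma}

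\begin{proof}
We may assume $A\neq0$. Partition the positions $(a,b)\in\mP^i$ into $m_i$ cyclic diagonals according to the residue of $b-a$ modulo~$m_i$. Since $n_i\leq m_i$, a diagonal meets each row and each column at most once. Some diagonal contains at least $k_i(A,w)/m_i$ pivots. Choose such a diagonal in every block, and list the pivots on the chosen diagonals as $(a_1,b_1),\ldots,(a_d,b_d)$. They lie in distinct rows and in distinct columns.

Pick $B_h\in A$ with $\ini_w(B_h)=(a_h,b_h)$, and let $f(x_1,\ldots,x_d)$ be the minor of $\sum_h x_hB_h$ on the rows $a_1,\ldots,a_d$ and the columns $b_1,\ldots,b_d$, taken in this order. The polynomial~$f$ is homogeneous of degree~$d$, and its coefficient of $x_1\cdots x_d$ is
\[
  c=\sum_{\sigma,\tau\in S_d}\sgn(\sigma\tau)\prod_{h=1}^d (B_h)_{a_{\sigma(h)},\,b_{\tau(h)}} .
\]
In a nonzero term we have $w(a_{\sigma(h)},b_{\tau(h)})\geq w(a_h,b_h)$ for all~$h$. Summed over~$h$, both sides give $\sum_h(\alpha_{a_h}+\beta_{b_h})$, so all these inequalities are equalities. As $w$ is injective, $\sigma=\tau=\mathrm{id}$. Hence $c=\prod_h(B_h)_{a_h,b_h}\neq0$.

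Every other monomial of degree~$d$ omits a variable, and therefore
\[
  c=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{d-\varepsilon_1-\cdots-\varepsilon_d}f(\varepsilon).
\]
So $f(\varepsilon)\neq0$ for some~$\varepsilon$, and the rows $a_1,\ldots,a_d$ of $X=\sum_h\varepsilon_hB_h$ are linearly independent. At least $k_i(A,w)/m_i$ of them belong to the $i$-th block.
\end{proof}

The lemma gives the bounds of \cite[Theorem~IV.1]{CGL} and \cite[Theorem~2.2]{BGR}, along with the divisibility that we need.

\begin{theorem}[\textbf{Anticode Bound}]\label{T-Bound}
Let $A\leq\Pi$.
\begin{enumerate}
\item We have $\dim(A)\leq\mu(A)$. If $A$ is an $r$-anticode, then also $\mu(A)\leq K_r$.
\item If $\dim(A)=\mu(A)$, then $m_i$ divides $k_i(A,w)$ for all $i\in[t]$ and all weightings~$w$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any weighting~$w$ and $X$ as in Lemma~\ref{L-Pivots},
\[
  \dim(A)=\sum_{i=1}^t k_i(A,w)\leq\sum_{i=1}^t m_i\rk(X_i)\leq\mu(A).
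\]
If the two ends agree, then $k_i(A,w)=m_i\rk(X_i)$ for all~$i$. Finally, in an $r$-anticode the tuple of ranks of any element is bounded entrywise by a member of~$\mU_r$, so $\mu(A)\leq K_r$.
\end{proof}

The value $K_r$ is attained: take a maximizing $u\in\mU_r$ and all tuples whose $i$-th block is supported on its first~$u_i$ rows.

\begin{definition}
A linear $r$-anticode~$A$ is \textbf{optimal} if $\dim(A)=K_r$. A subspace $A\leq\Pi$ is \textbf{tight} if $\dim(A)=\mu(A)$.
\end{definition}

This is optimality in the sense of~\cite{BGR}, while the tight spaces are those called optimal in~\cite{CGL}. By Theorem~\ref{T-Bound}(a), optimal anticodes are tight. If all $m_i$ equal~$m$, then $K_r=mr$, so a tight space is conversely an optimal $r$-anticode, with $r$ its largest sum-rank. Thus the two notions agree in the rank metric and in the Hamming metric.

\section{Splitting of Optimal Linear Anticodes}\label{S-Class}

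We now prove \cite[Theorem~3.1]{BGR}, in a form that also contains \cite[Theorem~IV.11]{CGL}. Let $s\in\{0,\ldots,t\}$ be the number of indices~$i$ with $m_i\geq2$, so that $\Pi_{s+1}\oplus\cdots\oplus\Pi_t$ is the Hamming space~$\F^{t-s}$.

\begin{theorem}\label{T-Main}
A subspace $A\leq\Pi$ is tight if and only if
\begin{equation}\label{e-Split}
  A=A_1\oplus\cdots\oplus A_s\oplus\Ah
\end{equation}
with optimal linear rank-metric anticodes $A_i\leq\Pi_i$ and an optimal linear Hamming-metric anticode $\Ah\leq\F^{t-s}$. In particular, every optimal linear anticode has this form. If $|\F|\geq3$, then $\Ah$ is spanned by standard basis vectors.
\end{theorem}

The key step is that each block of width at least two splits off.

\begin{proposition}\label{P-Slide}
If $A\leq\Pi$ is tight and $m_i\geq2$, then $p_i(A)=A\cap\Pi_i$.
\end{proposition}

\begin{proof}
We slide the other blocks past the $i$-th block, one position at a time. For $j=0,\ldots,NM$ and $z\in\mP$ set
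\[
  w_j(z)=\begin{cases}
     \lambda(z) & \text{if } z\in\mP^i,\\[.5ex]
     j+\lambda(z)/(NM+1) & \text{if } z\notin\mP^i.
  \end{cases}
\]
This map is injective, with integer values on~$\mP^i$ and values strictly between $j$ and $j+1$ elsewhere. It is a weighting because different blocks share no row or column. Write $\kappa_j=k_i(A,w_j)$.

For $w_0$ the positions in $\mP^i$ come last, so the pivots of~$A$ in~$\mP^i$ are the pivots of $A\cap\Pi_i$. For $w_{NM}$ these positions come first, so the pivots of~$A$ in~$\mP^i$ are the pivots of $p_i(A)$. Thus
\[
  \kappa_0=\dim(A\cap\Pi_i)\qquad\text{and}\qquad\kappa_{NM}=\dim p_i(A).
\]
Whether a given position~$z$ is a pivot of~$A$ depends only on the set of positions of smaller weight. For $z\in\mP^i$ this set is the same for $w_{j-1}$ and~$w_j$ unless $\lambda(z)=j$, which holds for at most one~$z$. Hence $|\kappa_j-\kappa_{j-1}|\leq1$. By Theorem~\ref{T-Bound}(b) all $\kappa_j$ are multiples of $m_i\geq2$, so they are all equal. The spaces $A\cap\Pi_i\subseteq p_i(A)$ therefore have the same dimension.
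\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Let $A$ be tight. By Proposition~\ref{P-Slide} it contains $A_i:=p_i(A)$ for every $i\leq s$, so~\eqref{e-Split} holds with $\Ah=A\cap\F^{t-s}$. In any direct sum of this shape both $\dim$ and~$\mu$ are additive, and $\dim\leq\mu$ holds for each summand. So the sum is tight if and only if every summand is tight, that is, optimal in its own metric. This proves the equivalence.

For the last statement, which is \cite[Proposition~9]{Rav}, choose a set~$I$ of coordinates such that the projection $\Ah\to\F^I$ is bijective. The largest Hamming weight in~$\Ah$ is $\dim(\Ah)=|I|$. Hence a word of~$\Ah$ with no zero entry on~$I$ vanishes outside~$I$. If $|\F|\geq3$ such words span~$\Ah$, because each standard basis vector of~$\F^I$ is a difference of two vectors without zero entries. So $\Ah$ is the space of all words supported on~$I$.
\end{proof}

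\begin{remark}
For $m_i=1$ the divisibility is vacuous, and the pivot count can indeed change. The even-weight code $A\leq\F_2^3$ is tight, yet $A\cap\Pi_i=0$ and $p_i(A)=\F_2$ for each~$i$.
\end{remark}

It remains to select the sums~\eqref{e-Split} that are optimal for a given~$r$. This recovers \cite[Corollary~3.8]{BGR}. For $r=N$ the only one is~$\Pi$.

\begin{corollary}[\textbf{Classification}]\label{C-Class}
Let $0\leq r<N$ and write $r=\sum_{i<j}n_i+\delta$ with $0\leq\delta<n_j$. Let $\ell$ and~$\ell'$ be the first and the last index~$i$ with $m_i=m_j$, and put $r'=r-\sum_{i<\ell}n_i$. The optimal linear $r$-anticodes in~$\Pi$ are exactly the following spaces.
\begin{enumerate}
\item If $m_j>1$: the sums $\Pi_1\oplus\cdots\oplus\Pi_{\ell-1}\oplus A_\ell\oplus\cdots\oplus A_{\ell'}$, where $A_i\leq\Pi_i$ is an optimal linear $r_i$-anticode, $0\leq r_i\leq n_i$, and $r_\ell+\cdots+r_{\ell'}=r'$.
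\item If $m_j=1$: the sums $\Pi_1\oplus\cdots\oplus\Pi_{\ell-1}\oplus\Ah$, where $\Ah\leq\F^{t-\ell+1}$ is an optimal linear $r'$-anticode in the Hamming metric. Here $r'=j-\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every $u\in\mU_r$ satisfies
\begin{equation}\label{e-Max}
  \sum_{i=1}^t m_iu_i=m_jr+\sum_{i=1}^t(m_i-m_j)u_i\leq m_jr+\sum_{i<\ell}(m_i-m_j)n_i,
\end{equation}
with equality if and only if $u_i=n_i$ for $i<\ell$ and $u_i=0$ for $i>\ell'$. The tuple $(n_1,\ldots,n_{j-1},\delta,0,\ldots,0)$ meets these conditions, so $K_r=\sum_{i<\ell}m_in_i+m_jr'$. The listed spaces are $r$-anticodes of this dimension.

Conversely, let $A$ be an optimal linear $r$-anticode, decomposed as in~\eqref{e-Split}. Choose $X\in A$ whose component in each summand has the largest possible rank or Hamming weight, and set $u_i=\rk(X_i)$. Then $\sum_i m_iu_i=\mu(A)=K_r$. We have $\sum_iu_i=r$, since otherwise increasing~$u$ to a member of~$\mU_r$ would give a value above~$K_r$. So equality holds in~\eqref{e-Max}. It follows that $\dim(A_i)=m_in_i$ for $i<\ell$, that $A$ vanishes on the blocks $i>\ell'$, and that $u_\ell+\cdots+u_{\ell'}=r'$. Hence $A$ is one of the listed spaces.
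\end{proof}

\begin{remark}
The summands can be made explicit by two known results, neither of which was used above. By \cite[Theorem~3]{Mes85}, in the rectangular form recalled in \cite[Section~2]{BGR}, the space $A_i$ consists of all matrices whose columns lie in a fixed subspace of~$\F^{n_i}$, or, when $n_i=m_i$, is the transpose of such a space. The possibilities for~$\Ah$ over~$\F_2$ are listed in \cite[Theorem~2.20]{DGR}.
\end{remark}

\end{document}
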